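\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{setting}[thm]{Setting}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\mathfrak{sl}_2}
\newcommand{\PSL}{\mathfrak{psl}_3}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A geometric characterization of the simple Lie algebras
generated by extremal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
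\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\F$. A nonzero $x\in\g$ is
\emph{extremal} when $[x,[x,\g]]\subseteq\F x$, and \emph{pure} when
moreover $[x,[x,\g]]\neq0$. (Both notions need an adjustment in
characteristic $2$, given in Section~\ref{sec:ee}.) The $1$-spaces spanned
by extremal elements form the set $\E(\g)$ of \emph{extremal points}. This
set carries three natural structures.
\begin{itemize}
\item The \emph{extremal geometry} has as lines the commutative $2$-spaces
in which every $1$-space is an extremal point.
\item In the \emph{$\SL$-graph} two points are adjacent when the extremal
form does not vanish on them. Outside characteristic $2$ this says precisely
that they generate an $\SL$.
\item The \emph{$\SL$-geometry} has as lines the sets of extremal points in
the subalgebras generated by two adjacent points.
\end{itemize}

The geometric study of extremal elements goes back to Cohen, Steinbach,
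Ushirobira and Wales \cite{CSUW}. Cohen and Ivanyos \cite{CI06,CI07}
connected extremal geometries with spherical buildings. Cuypers, Roberts and
Shpectorov \cite{CRS} recovered the Lie algebra from the building in the
simply laced case. Cuypers and Fleischmann \cite[Theorem 1.1]{CF18} then
showed that a simple Lie algebra generated by extremal elements is
determined by its extremal geometry whenever the latter is the root shadow
space of a spherical building of rank at least $3$.

We remove the hypothesis on the geometry, and we lift every individual
isomorphism. By a \emph{semilinear isomorphism} we mean a bijection that
preserves Lie products and is semilinear for some isomorphism of the fields.

\begin{thm}\label{main}
Let $\g$ and $\g'$ be simple Lie algebras of arbitrary dimension over
arbitrary fields $\F$ and $\F'$, both generated by pure extremal elements.
Let $\phi:\E(\g)\to\E(\g')$ be a bijection for which one of the following
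holds.
\begin{enumerate}[\rm (a)]
\item $\phi$ is an isomorphism of the extremal geometries, and these contain
a line.
\item $\phi$ is an isomorphism of the $\SL$-geometries, and
$\g\not\cong\SL(\F)$.
\item $\phi$ is an isomorphism of the $\SL$-graphs, these are not complete,
and $\g$ is not $\PSL(\F)$ with $\F$ of characteristic $3$.
\end{enumerate}
Then $\phi$ is induced by a unique semilinear isomorphism $\g\to\g'$.
\end{thm}

\begin{cor}\label{maincor}
A simple Lie algebra generated by pure extremal elements, other than
$\SL(\F)$, is determined up to semilinear isomorphism by its
$\SL$-geometry. It is determined by its extremal geometry if that has a
line, and by its $\SL$-graph if that is not complete.
\end{cor}

None of the side conditions in Theorem~\ref{main} can be dropped, and
``semilinear'' cannot be replaced by ``linear'', not even in rank $3$; see
Section~\ref{sec:ex}. Taking $\g'=\g$, we find that the automorphism group of
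the geometry or graph in question is the group of semilinear automorphisms
of $\g$.

Several cases outside the scope of \cite{CF18} have been studied before.
The $\SL$-geometry was used in \cite{CF23} to characterize the finitary
symplectic Lie algebras in characteristic not $2$, and the finitary special
linear and unitary algebras are characterized in \cite{CO}. Low rank has been
approached through structurable algebras, in characteristic not $2$ or $3$
\cite{CM}, and through cubic norm structures and quadrangular algebras
\cite{DM,Meu}. To our recollection the thesis \cite{Meu} also derives
uniqueness of the algebra for hexagons in finite dimension, and we claim no
novelty for that statement. For spherical buildings, the recovery of
collinearity from opposition is the subject of \cite{GV,KV,BV}; the exception
in (c) reflects the known exceptional behaviour of the split Cayley hexagon.

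When the $\SL$-graph is complete there is no building of rank at least $2$ to
work with. In that case (b) is an analogue of O'Nan's theorem on Hermitian
unitals \cite{ON}. It belongs to the programme proposed by Tits of
recognizing rank one groups as automorphism groups of linear spaces; see
\cite{DV,Str} for other instances.

The proof in \cite{CF18} rests on absolutely universal embeddings, and these
need not exist \cite{Pas}. We use neither embeddings nor buildings nor any
classification. Instead we recognize the root groups $\Exp(x)$ inside the
automorphism group of the geometry, and rebuild field, vector space and Lie
product from them. The description of root groups as groups of elations, and
the rigidity arguments that go with it, are modelled on the theory of
buildings \cite{Tits} and of abstract root subgroups \cite{Tim}.

\bigskip

Here is the plan of the paper. Section~\ref{sec:ee} contains the basic
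facts on extremal elements, and Section~\ref{sec:rel} compares the five
relations on extremal points. The root groups are recognized in
Sections~\ref{sec:lines}, \ref{sec:polar} and~\ref{sec:one}. In
Section~\ref{sec:unique} we show that they determine the Lie algebra.
Section~\ref{sec:concl} assembles the proof of Theorem~\ref{main}, and
Section~\ref{sec:ex} gives the examples showing that it is sharp.

\section{Extremal elements}\label{sec:ee}

\begin{defi}
A nonzero $x\in\g$ is \emph{extremal} if there is a linear form $g_x$ such
that for all $a,b\in\g$
\begin{align}
[x,[x,a]]&=2g_x(a)x,\label{e1}\\
[[x,a],[x,b]]&=g_x([a,b])x+g_x(b)[x,a]-g_x(a)[x,b].\label{e2}
\end{align}
It is a \emph{sandwich} if one can take $g_x=0$, in which case we do so, and
\emph{pure} otherwise.
\end{defi}

The other Premet identity required in \cite{CF18} follows from these two by
the Jacobi identity. Outside characteristic $2$, \eqref{e2} follows from
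\eqref{e1}.

\begin{setting}\label{set}
Throughout, $\g$ is a simple Lie algebra over $\F$ generated by pure extremal
elements. We write $E$ for its set of extremal elements and $\E$ for its set
of extremal points, called \emph{points} for short. An element of $E$ and the
point it spans are often denoted by the same letter. Angle brackets denote
linear span.
\end{setting}

Purity is no real restriction. A Lie algebra generated by sandwiches is
locally nilpotent \cite{ZK}, and hence not simple. If a simple algebra
generated by extremal elements has one pure extremal element, then the form
$g$ below is nondegenerate, so all its extremal elements are pure.

The next proposition is all that our proofs take from the theory of extremal
elements.

\begin{prop}[{\cite[Lemmas 15, 16, Propositions 20, 22]{CI06}}]\label{CI}
\leavevmode
\begin{enumerate}[\rm (a)]
\item The set $E$ spans $\g$. The forms $g_x$ are uniquely determined, and
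there is a symmetric bilinear form $g$, the \emph{extremal form}, with
$g(x,\cdot)=g_x$ for $x\in E$ and $g([a,b],c)=g(a,[b,c])$.
\item For $x\in E$ the map $\exp(x):a\mapsto a+[x,a]+g(x,a)x$ is an
automorphism, and $\exp(sx)\exp(tx)=\exp((s+t)x)$. We put
$\Exp(x)=\{\exp(tx)\mid t\in\F\}$.
\item Let $x,y\in E$ with $g(x,y)=1$. Put $h=[x,y]$, and let $W$ be the space
of vectors orthogonal to $x,y,h$. Then $\g$ has a $\mathbb{Z}$-grading with
components
\[
\g_{-2}=\F x,\quad \g_{-1}=[x,W],\quad \g_0=N_\g(\F x)\cap N_\g(\F y),\quad
\g_1=[y,W],\quad \g_2=\F y .
\]
The map $\ad h$ is multiplication by $i$ on $\g_i$, and
$\ad x:\g_1\to\g_{-1}$ is bijective with inverse $-\ad y$.
\end{enumerate}
\end{prop}

The radical of $g$ is a proper ideal, so $g$ is nondegenerate. For points
$x,y$ we write $x\perp y$ if $g(x,y)=0$, and otherwise call them
\emph{opposite}. Thus opposition is adjacency in the $\SL$-graph, and every
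point has an opposite. For $X\subseteq\E$ we let $X^\perp$ be the set of
points perpendicular to all of $X$.

The grading in (c) is \emph{the grading of $(x,y)$}; that of $(y,x)$ is its
reverse. Whenever we use it we normalize $g(x,y)=1$ and write $a_i$ for the
component of $a$ in $\g_i$.

\begin{lem}\label{grading}
In the grading of $(x,y)$ the following hold.
\begin{enumerate}[\rm (a)]
\item $\g_0=\F h+[\g_{-1},\g_1]$ and $h\neq0$. So $\g$ is generated by $x$,
$y$ and either of $\g_{\pm1}$. If $\g_1=0$, then $\g\cong\SL(\F)$.
\item $g(\g_i,\g_j)=0$ unless $i+j=0$, and the product
$\g_{-1}\times\g_{-1}\to\F x$ is nondegenerate.
\item The spaces $\g_{\le i}(x)=\bigoplus_{j\le i}\g_j$ do not depend on $y$.
Indeed,
\[
\g_{\le1}(x)=\ker g_x,\qquad \g_{\le0}(x)=N_\g(\F x),\qquad
\g_{\le-1}(x)=\F x+[x,\ker g_x].
\]
\item The automorphism $\omega_{x,y}=\exp(y)\exp(x)$ maps $y$ to $x$, maps
$b\in\g_1$ to $[x,b]$, and fixes every vector commuting with $x$ and $y$.
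\end{enumerate}
\end{lem}

\begin{proof}
(a) The sum of $\F h+[\g_{-1},\g_1]$ and the $\g_i$ with $i\ne0$ is an ideal,
hence is $\g$. If $\g_1\neq0$, then $h$ acts nontrivially on it. Otherwise
the simple algebra $\g$ is spanned by $x,h,y$.

(b) Associativity, (a) and the definition of $W$ give $g(x,\g_i)=0$ for
$|i|\le1$. Equation \eqref{e2} with $a=y$, $b=x$ gives $g(x,x)=0$. Hence
$g(\g_{-1},\g_j)=g(x,[\g_1,\g_j])=0$ for $j\neq1$. The same applies with $y$
in place of $x$. The last claim follows from $g([a,a'],y)=g(a,[a',y])$.

Part (c) follows from (a), (b) and Proposition~\ref{CI}(c). For (d) use
$\exp(x)y=y+h+x=\exp(-y)x$ and $[y,[x,b]]=-b$.
\end{proof}

For $w=\alpha x+\gamma h+\beta y$ and $a\in\g_{-1}$ one has
$[w,[w,a]]=(\gamma^2-\alpha\beta)a$ and $g(w,a)=0$. So $w\in E$ forces
$\gamma^2=\alpha\beta$, as it also does in $\SL(\F)$. The \emph{$\SL$-line}
through $x$ and $y$ is therefore the conic
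\[
B(x,y)=\{x\}\cup\Exp(x)y=\{y\}\cup\Exp(y)x .
\]
The group $\Exp(x)$ is regular on $B(x,y)\setminus\{x\}$; in particular it
acts faithfully on $\E$. Together with $\Exp(y)$ it generates a
$2$-transitive group on $B(x,y)$. So any two points of $B(x,y)$ are opposite
and determine this same $\SL$-line.

The next two lemmas are essentially in \cite{CI06}. We prove them in the form
we need.

\begin{lem}\label{conn}
The $\SL$-graph is connected, and the group generated by all $\Exp(x)$ is
transitive on $\E$.
\end{lem}

\begin{proof}
Let $C$ be a component, $x,y\in C$ opposite, and $z\in E$. If $z\in C$, then
$\exp(z)$ fixes $z$. If $z\notin C$, then $z$ is perpendicular to $B(x,y)$,
hence to $[x,y]$, and $g(\exp(z)x,y)=g(x,y)\neq0$. In both cases $\exp(z)$
stabilizes $C$, and $g(z,c)z\in\langle C\rangle$ for $c\in C$. So
$\langle C\rangle$ is an ideal. Thus no point is perpendicular to $C$, and
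$C=\E$. Transitivity follows from Lemma~\ref{grading}(d).
\end{proof}

For $v\in\g$ let $P(v)$ be the function of $(a,b)$ that records the
differences between the two sides of \eqref{e1} and of \eqref{e2}, with $v$
for $x$ and $g(v,\cdot)$ for $g_x$. Then $P$ is a quadratic map, and $E$ is
its set of nonzero zeros. Let $P(v,w)=P(v+w)-P(v)-P(w)$ be the associated
bilinear map. For $c\in\g$, the map $1+\varepsilon\ad c$ preserves the
product and the form on $\g\otimes\F[\varepsilon]/(\varepsilon^2)$. Hence
\begin{equation}\label{tangent}
P(x,[c,x])=0\qquad(x\in E,\ c\in\g).
\end{equation}
Moreover, in the grading of an opposite pair, \emph{the highest nonzero
component of an extremal element $z$ is extremal}. To see this, take the
terms of top degree in $P(z)(a,b)=0$ for homogeneous $a$ and $b$.

\begin{defi}
For points $x,z$ we write $(x,z)\in\E_i$ if $i$ is least with
$z\subseteq\g_{\le i}(x)$. So $\E_{-2}$ is equality and $\E_2$ is opposition.
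For $i=-1$ we call $z$ a \emph{neighbour} of $x$. For $i=0$ and $i=1$ we call
the pair \emph{polar} and \emph{special}, respectively.
\end{defi}

\begin{lem}\label{pairs}
The relations $\E_i$ are symmetric. Let $x,z\in E$.
\begin{enumerate}[\rm (a)]
\item $z\in\g_{\le0}(x)$ if and only if $[x,z]=0$.
\item If $x,z$ are neighbours, then all $1$-spaces of $\langle x,z\rangle$
are points, any two of them are neighbours, and
\begin{equation}\label{inner}
[x,[z,a]]=g(x,a)z+g(z,a)x\qquad(a\in\g).
\end{equation}
\item If $(x,z)$ is special, then $[x,z]$ spans the unique common neighbour
of $x$ and $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $[z,x]=\lambda x$, then $g(x,z)=0$ and $\lambda^2x=[z,[z,x]]=0$.

(b) Let $z$ be a neighbour of $x$. By Lemma~\ref{grading}(b) we have
$x=[z,c]$ for some $c\in\g_{\le-1}(x)$, and $g(z,c)=0$. So
$x\in\g_{\le-1}(z)$. Together with (a) this proves the symmetry of all
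$\E_i$. Equation \eqref{e2} for $z$, applied to $c$ and $a$, is
\eqref{inner}. By \eqref{tangent}, $P$ vanishes on $\langle x,z\rangle$. Each
point $p$ of this space lies in $\g_{\le-1}(x)\cap\g_{\le-1}(z)$, so
$x,z\in\g_{\le-1}(p)$.

(c) Put $u=[x,z]$. Both $z$ and $z+u=\exp(x)z$ are extremal, and $P(z,u)=0$.
Hence $u\in E$. It is a common neighbour by Lemma~\ref{grading}(c). If $p$ is
any common neighbour, then $u\in[\g_{\le-1}(p),\g_{\le-1}(p)]=\F p$.
\end{proof}

We call the span of two neighbours an \emph{inner line}. It is a line of the
extremal geometry. Outside characteristic $2$ every line is inner, as one
sees by polarizing \eqref{e1}. We shall not assume this in characteristic
$2$.

Let $x,y$ be opposite and let $z\in E$ commute with $x$. We write
$\pr_{x,y}(z)$ for the component $z_0$ in the grading of $(x,y)$. This
\emph{projection} has the following properties.
\begin{itemize}
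\item It is extremal if $(x,z)$ is polar, and zero otherwise.
\item It commutes with $x$ and $y$, and with every vector that commutes with
$x$, $y$ and $z$, since such a vector lies in $\g_0$.
\item It is congruent to $z$ modulo $\g_{\le-1}(x)$. Hence
$g(\pr_{x,y}(z),v)=g(z,v)$ whenever $[x,v]=0$.
\end{itemize}

\begin{lem}\label{nondeg}
\leavevmode
\begin{enumerate}[\rm (a)]
\item Let $x,y$ be opposite, $z$ a point commuting with both, and $w$ opposite
$z$. Then some point $p$ opposite $z$ commutes with $x$, with $y$, and with
every point that commutes with all of $x,y,z,w$.
\item If $(x,z)$ is polar, then some point opposite $z$ commutes with $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $y'=\pr_{z,w}(y)$. Then $g(y',x)=g(y,x)\neq0$, and $y'$ commutes with
$z$ and $w$. So we can form $w'=\pr_{y',x}(w)$ and then $p=\pr_{x,y}(w')$. We
get $g(p,z)=g(w',z)=g(w,z)\ne0$. A point commuting with $x,y,z,w$ commutes
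successively with $y'$, $w'$ and $p$.

(b) Choose $y$ opposite $x$ and apply (a) to $\pr_{x,y}(z)$.
\end{proof}

\begin{lem}\label{haslines}
The following are equivalent: there is a special pair; there is an inner
line; the extremal geometry has a line.
\end{lem}

\begin{proof}
By Lemma~\ref{pairs} it suffices to exclude that there is a line $\ell$ but no
special pair. In that situation perpendicular points commute. Take $x$ on
$\ell$, a point $y$ opposite $x$, and $z$ on $\ell$ with $z\perp y$. In the
grading of $(x,y)$ we have $z\in\g_0$. Let $w\in E$. If $w\perp x$, then
$w_1=0$. Otherwise $w$ is perpendicular to some $z+\gamma x$, and the
component of degree $1$ of $[z+\gamma x,w]=0$ reads $[z,w_1]=0$. So $z$
commutes with $x$, $y$ and $\g_1$. Then $z$ is central, a contradiction.
\end{proof}

\section{The relations on extremal points}\label{sec:rel}

In this section we express the relations $\E_i$ in terms of one another. We
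often use that, for a point $u$ and an extremal $v\in\g_{\le-1}(u)$,
\begin{equation}\label{transv}
\exp(v)a=a+[v,a]\in a+\F u\qquad\text{for all }a\in\g_{\le-1}(u).
\end{equation}

\begin{lem}\label{good}
Let $u,z$ be neighbours. Then $u$ has a neighbour $v$ with $[v,z]\neq0$, and
some point is opposite both $u$ and $z$.
\end{lem}

\begin{proof}
Let $\ell=\langle u,z\rangle$. Call a point $q$ of $\ell$ good if it has a
neighbour $v$ with $[v,\ell]\ne0$. In that case, by \eqref{transv},
$\Exp(v)$ stabilizes $\ell$ and is transitive on its points other than $q$.

Given $p$ on $\ell$, take $w$ opposite $p$, and let $q\ne p$ be the point of
$\ell$ perpendicular to $w$. By \eqref{inner}, $[p,[q,w]]=g(p,w)q\neq0$. So
$(q,w)$ is special, and $v=[q,w]$ shows that $q$ is good. As $p$ was
arbitrary, there are two good points. By the transitivity just noted, all
points of $\ell$ are good.

Finally, let $v$ be as in the statement and let $w$ be opposite $u$. By
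\eqref{transv}, some point of $\Exp(v)w$ is opposite both $u$ and $z$.
\end{proof}

\begin{lem}\label{char}
Let $x,z$ be points.
\begin{enumerate}[\rm (a)]
\item $(x,z)$ is special if and only if $x\perp z$ and $z$ has a neighbour
opposite $x$.
\item $z\subseteq\g_{\le-1}(x)$ if and only if $z$ is perpendicular to all
points commuting with $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\g_{\le-1}(p)$ is orthogonal to $\g_{\le0}(p)$ for every point $p$, we
get ``if'' in (a) and ``only if'' in (b). Let $(x,z)$ be special. By
Lemma~\ref{good}, $z$ has a neighbour $v$ with $[v,[z,x]]\ne0$, and this
product equals $g(v,x)z$ by \eqref{inner}. This proves (a). Under the
condition in (b) we have $x\perp z$. The pair is not special by (a), and not
polar by Lemma~\ref{nondeg}(b).
\end{proof}

\begin{prop}\label{R}
Let $R$ be an $\Aut(\g)$-invariant relation with
$\E_{-1}\subseteq R\subseteq\E_{-1}\cup\E_0$. Then $(x,z)\in\E_{-1}$ if and
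only if $(x,z)\in R$ and $z\perp p$ for all $p$ with $(x,p)\in R$.

Consequently, a bijection $\E(\g)\to\E(\g')$ that preserves $\perp$ in both
directions, and maps such a relation for $\g$ onto such a relation for $\g'$,
preserves all $\E_i$.
\end{prop}

\begin{proof}
The condition is necessary by Lemma~\ref{char}(b). Suppose $(x,z)\in R$ is
polar, and take $p$ opposite $z$ and commuting with $x$. Then $\omega_{p,z}$
fixes $x$ and maps $z$ to $p$. So $(x,p)\in R$, and the condition fails. The
last statement now follows from Lemma~\ref{char}(a).
\end{proof}

\begin{lem}\label{pp}
If $(x,z)\in\E_{-1}\cup\E_1$, then $\{x,z\}^{\perp\perp}$ is the set of points
in $\ell=\langle x,z\rangle$.
\end{lem}

\begin{proof}
Let $w\in\{x,z\}^{\perp\perp}$. We have to show that $w$ lies in $\ell$.

Suppose first that $\ell$ is an inner line not containing $w$. A point
commuting with a point $p$ of $\ell$ is perpendicular to $\ell$, hence to $w$.
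So all points of $\ell$ are neighbours of $w$, by Lemma~\ref{char}(b). Fix
$w'$ opposite $w$. By Lemma~\ref{good} the forms $a\mapsto g(w',[v,a])$, with
$v$ a neighbour of $w$, have no common nonzero zero on $\ell$. Thus they span
the dual of $\ell$. By \eqref{transv}, a suitable product of maps $\exp(v)$
sends $w'$ to a point perpendicular to $\ell$. This point is still opposite
$w$, a contradiction.

Now let $(x,z)$ be special and $u=[x,z]$. Points commuting with $u$ are
perpendicular to $x$ and $z$, so $w\in\g_{\le-1}(u)$. We can therefore write
$w=\alpha x+\beta z+r$ with $r\in\g_{\le-1}(u)$ and $[r,x]=[r,z]=0$. We show
that $g(p,r)=0$ for all $p\in E$, which gives $r=0$.

If $p$ is opposite $u$, then by \eqref{transv} some $k\in\Exp(x)\Exp(z)$ maps
$p$ into $\{x,z\}^\perp$. As $k$ fixes $r$, we get $g(p,r)=g(kp,r)=0$. If
$(u,p)$ is special, then $p$ has a neighbour $v$ opposite $u$, and the
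previous case applies to $v$ and $p+v$. In the remaining case
$p\in\g_{\le0}(u)$, which is orthogonal to $r$.
\end{proof}

\begin{exam}\label{psl}
Let $\F$ have characteristic $3$, and let $\PSL(\F)$ be the $7$-dimensional
simple quotient of $\mathfrak{sl}_3(\F)$ by the scalars. Linearizing the
Cayley--Hamilton identity for traceless matrices gives, modulo scalars,
\[
[N,[N,A]]=N^2A+NAN+AN^2\equiv\tfrac12\tr(N^2)A+\tr(NA)N .
\]
So $\E$ is the nondegenerate quadric $\tr(N^2)=0$, of Witt index $3$, and
$\perp$ is its usual orthogonality. The matrix units $E_{12},E_{23}$ form a
special pair, and their sum is extremal.
\end{exam}

\begin{prop}\label{exception}
If the span of a special pair contains a third point, then $\F$ has
characteristic $3$ and $\g\cong\PSL(\F)$.
\end{prop}

\begin{proof}
Let $(x,z)$ be special with $x+z\in E$, and put $u=[x,z]$. Polarizing
\eqref{e1} and using the Jacobi identity, we obtain
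\begin{equation}\label{pol}
2[x,[z,a]]=[u,a]+2g(x,a)z+2g(z,a)x .
\end{equation}
Apply $\ad x$ and use \eqref{e1} and \eqref{inner}. The result is
$3g(u,a)x=3g(x,a)u$ for all $a$, so the characteristic is $3$.

By \eqref{transv} there is $u'\in E$ with $g(u,u')=1$ and $u'\perp x,z$. In
the grading of $(u,u')$, with $h=[u,u']$, we have $x,z\in\g_{-1}$. The element
$x'=[z,u']$ is extremal, $g(x,x')=1$, and $[x,x']=-h$ by \eqref{pol}. So
$\g_{-1}$ lies in the $1$-eigenspace of $\ad[x,x']$. This eigenspace is the
sum of the components of degrees $-2$ and $1$ for $(x,x')$, so the centralizer
of $x$ in it is $\F x$. As $[x,\g_{-1}]=\F u$, it follows that
$\g_{-1}=\langle x,z\rangle$.

Now $[x,[x,u']]=[z,[z,u']]=0$ and $[z,[x,u']]=-[x,[z,u']]=h$, whence
$\g_0=\F h$. Also $[[x,u'],[z,u']]=u'$ by \eqref{e2}. With
Proposition~\ref{CI}(c) this fixes the multiplication table on the basis
$u,x,z,h,[x,u'],[z,u'],u'$. By Example~\ref{psl} the argument applies to
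$\PSL(\F)$, which therefore has the same table.
\end{proof}

\section{Root groups in the presence of lines}\label{sec:lines}

\begin{setting}
In this section $\E_{-1}\ne\emptyset$. A \emph{symmetry} is a permutation of
$\E$ preserving every $\E_i$.
\end{setting}

Every point has a neighbour by Lemma~\ref{conn}, and symmetries permute the
inner lines by Lemma~\ref{pp}.

\begin{lem}\label{rigid1}
A symmetry $\tau$ that fixes a point, all its neighbours, and one point
opposite it, is the identity.
\end{lem}

\begin{proof}
Let $p,q$ be opposite, use their grading, and let $\ell$ be an inner line on
$q$. Then $\ell=\langle q,b\rangle$ with $b\in E\cap\g_1$. Put $a=[p,b]$. By
Lemma~\ref{pairs}(c), consecutive points of $p,a,b,q$ are neighbours, and $b$
is the only common neighbour of $a$ and $q$. In particular the graph
$(\E,\E_{-1})$ is connected, by Lemma~\ref{conn}. By Lemma~\ref{good}, $p$ has
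a neighbour $v$ with $[v,a]\ne0$. After adding a multiple of $p$ we have
$v\in\g_{-1}$. Then $g(v,b)=g([v,a],q)\neq0$, so $g$ pairs
$m=\langle p,v\rangle$ and $\ell$ nondegenerately.

Call a point \emph{full} if $\tau$ fixes it and all its neighbours. Suppose
that $p$ is full and $q$ is fixed. Then $\tau$ fixes $b$, so it stabilizes
$\ell$. Each point of $\ell$ is the only point of $\ell$ perpendicular to a
suitable point of $m$, and hence is fixed. Thus \emph{a fixed point opposite a
full point is full}.

Still assuming $p$ and $q$ full, we show that every point of $\ell$ is full
and opposite a full point. The points other than $b$ are opposite $p$. The
point $b$ is opposite $p+v$, which is full because it is fixed and opposite
$q$. So the property of being full and opposite a full point passes to
neighbours. Connectedness finishes the proof.
\end{proof}

\begin{cor}\label{polarnb}
If $(x,z)$ is polar, then $z$ has a neighbour $v$ such that $(x,v)$ is special.
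\end{cor}

\begin{proof}
By Lemma~\ref{nondeg}(b), the nontrivial symmetry $\exp(x)$ fixes $z$ and a
point opposite $z$. So it moves a neighbour $v$ of $z$. Then $[x,v]\neq0$,
while $x\perp v$ by Lemma~\ref{char}(b).
\end{proof}

\begin{prop}\label{root1}
The group $\Exp(x)$ consists of the symmetries that fix $x$ and its
neighbours, and stabilize every inner line through a neighbour of $x$.
\end{prop}

\begin{proof}
The elements of $\Exp(x)$ have these properties by \eqref{transv}.
Conversely, let $\tau$ have them. Choose $y$ opposite $x$ and use the grading
of $(x,y)$. By Lemma~\ref{good} there are $b,b'\in E\cap\g_1$ with
$[b,b']=y$. Since $\tau$ fixes the point $[x,b]$ and stabilizes
$\langle b,[x,b]\rangle$, it maps the point $b$ to $\exp(sx)b$ for some $s$.
Likewise it maps $b'$ to some $\exp(s'x)b'$. These images are perpendicular,
so
\[
0=g(b+s[x,b],\,b'+s'[x,b'])=(s-s')\,g(x,[b,b'])=s-s'.
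\]
Thus $\exp(-sx)\tau$ fixes $b$ and $b'$, and so fixes their unique common
neighbour $y$. By Lemma~\ref{rigid1} it is trivial.
\end{proof}

\section{Root groups in the polar case}\label{sec:polar}

\begin{setting}
In this section the extremal geometry has no lines, and the $\SL$-graph is not
complete. A \emph{symmetry} is an automorphism of this graph.
\end{setting}

By Lemma~\ref{haslines}, distinct perpendicular points form a polar pair, and
so commute. By transitivity and projection, $\{x,y\}^\perp\neq\emptyset$ for
opposite $x,y$. In particular $\g\not\cong\SL(\F)$. We shall obtain $\Exp(x)$
as the commutator subgroup of a group of symmetries defined by the graph.

\begin{lem}\label{hyp}
Let $x,y$ be opposite.
\begin{enumerate}[\rm (a)]
\item If $y'\neq y$ and $\{x,y\}^\perp\subseteq y'^\perp$, then $y'$ is
opposite $y$ and $\{y,y'\}^\perp=\{x,y\}^\perp$.
\item A point $z\in\{x,y\}^\perp$ is determined, among the points of
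$\{x,y\}^\perp$, by $\{x,y,z\}^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y'\perp y$, Lemma~\ref{nondeg}(b) gives $p\perp y$ opposite $y'$. Then
$\pr_{y,x}(p)\in\{x,y\}^\perp$ is opposite $y'$, against the assumption. So
$y,y'$ are opposite. Now let $p\in\{y,y'\}^\perp$. The vector
$p-\pr_{y,x}(p)$ lies in $\g_{\le-1}(y)$. It commutes with $y$ and $y'$, so it
has degree $0$ for $(y,y')$. Hence it is zero, and $p\perp x$.

(b) Let $z,z'\in\{x,y\}^\perp$ be distinct. There is a point $w\perp z'$
opposite $z$: either $z'$ itself, or one given by Lemma~\ref{nondeg}(b). By
Lemma~\ref{nondeg}(a) there is then such a point in $\{x,y\}^\perp$.
\end{proof}

\begin{lem}\label{far}
The set of points opposite $x$ is connected under $\perp$.
\end{lem}

\begin{proof}
The $\SL$-graph has diameter $2$. Indeed, if $a,b,c,d$ were a shortest path
from $a$ to $d$, then $\exp(b)c=c+[b,c]+g(b,c)b$ would be opposite both $a$
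and $d$, because $[a,c]=[b,d]=0$.

Let $y$ be opposite $x$. Choose $r\in\{x,y\}^\perp$, choose $w$ opposite both
$y$ and $r$, and put $q=\pr_{y,w}(r)$. This is a point of $\{y,w\}^\perp$, so
it differs from $y$ and $r$. The nonzero vector $q-r\in\g_{\le-1}(y)$ cannot
commute with both $x$ and $y$. Hence $q$ is opposite $x$.

Suppose $y'$ is opposite $x$ and outside the component of $y$. Then $y'$ is
opposite $y$ and $q$, and both $\{y,y'\}^\perp$ and $\{q,y'\}^\perp$ lie in
$x^\perp$. By Lemma~\ref{hyp}(a) both sets equal $\{x,y'\}^\perp$. Hence
$\{y',y\}^\perp\subseteq q^\perp$, and the same lemma makes $q$ opposite $y$.
This is a contradiction.
\end{proof}

\begin{lem}\label{rigid2}
Let $x,y$ be opposite, and let $\tau$ be a symmetry fixing $y$. Then $\tau=1$
in each of the following cases.
\begin{enumerate}[\rm (a)]
\item $\tau$ fixes $x^\perp$ pointwise.
\item $\tau$ fixes $\{x,y\}^\perp$ and $\{x,z\}^\perp$ pointwise, for some
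$z\in\{x,y\}^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $q\perp y$ be opposite $x$. We have
$\{x,q\}^\perp\subseteq(\tau q)^\perp$. If $\tau q\neq q$, then
Lemma~\ref{hyp}(a) gives $y\in\{q,\tau q\}^\perp\subseteq x^\perp$, which is
false. So $q$ is fixed, and Lemma~\ref{far} applies.

(b) By (a) it suffices to show that $\tau$ fixes every $p\in x^\perp$ opposite
$z$. The point $z'=\pr_{x,y}(p)$ is opposite $z$ and perpendicular to $p$. Each
$k\in\Exp(z)$ fixes $z^\perp$ pointwise and stabilizes $\{x,y\}^\perp$. So
$k^{-1}\tau k\tau^{-1}$ fixes $z'$ and all points of $z^\perp$, and is trivial
by (a). In the same way $\tau$ commutes with $\Exp(z')$, and hence with
$\omega_{z,z'}$. The latter maps $p$ into $\{x,z\}^\perp$. So $\tau p=p$.
\end{proof}

Fix $x\in E$. Let $U$ be the group of automorphisms $\rho$ of $\g$ with
$(\rho-1)\g_{\le i}(x)\subseteq\g_{\le i-1}(x)$ for all $i$.

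\begin{lem}\label{elation}
Let $y,q$ be distinct perpendicular points opposite $x$. There is a unique
$z\in\{x,y\}^\perp$ with $\{x,y,z\}^\perp=\{x,y,q\}^\perp$, and a unique
symmetry $\rho_{y,q}$ such that
\begin{enumerate}[\rm (i)]
\item $\rho_{y,q}$ maps $y$ to $q$;
\item $\rho_{y,q}$ fixes $\{x,z\}^\perp$ pointwise;
\item $\{x,\rho_{y,q}\,p\}^\perp=\{x,p\}^\perp$ for all $p\in x^\perp$.
\end{enumerate}
This symmetry is induced by an element of $U$.
\end{lem}

\begin{proof}
Normalize $g(x,y)=g(x,q)=1$. In the grading of $(x,y)$ we have $q=y+b+z$ with
$b\in\g_1$ and $z=\pr_{y,x}(q)\in E$. This $z$ is as required, and it is
unique by Lemma~\ref{hyp}(b). Put
\[
\tilde z=\omega_{x,y}\,q=x+[x,b]+z\in E,\qquad
\rho=\exp(-x)\exp(\tilde z)\exp(-z).
\]
Since $\tilde z\equiv z$ modulo $\g_{\le-1}(x)$, the maps $\exp(\tilde z)$ and
$\exp(z)$ differ by terms of negative degree. So $\rho\in U$, and this implies
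(iii). A point of $\{x,z\}^\perp$ is also perpendicular to $\tilde z$, which
gives (ii). Finally $\exp(z)$ fixes $y$, and
\[
\exp(\tilde z)y=y+h+b+\tilde z=\exp(x)q ,
\]
which gives (i).

Let $\rho'$ be another such symmetry. Then $\rho^{-1}\rho'$ fixes $x$ and $y$
and satisfies (ii) and (iii). It fixes $\{x,y\}^\perp$ pointwise by
Lemma~\ref{hyp}(b), so it is trivial by Lemma~\ref{rigid2}(b).
\end{proof}

\begin{prop}\label{root2}
The group $\Exp(x)$ is the commutator subgroup of the group generated by all
$\rho_{y,q}$.
\end{prop}

\begin{proof}
Let $V\le U$ be generated by the automorphisms constructed in
Lemma~\ref{elation}. Fix $y\in E$ with $g(x,y)=1$ and use its grading.

For $\rho\in U$, the homogeneous part $\rho^{(1)}$ of degree $-1$ is a
derivation. Define $a(\rho)\in\g_{-1}$ by $[a(\rho),y]=\rho^{(1)}y$. The
derivation $D=\rho^{(1)}-\ad a(\rho)$ kills $x$ and $y$, so it commutes with
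$\ad h$. It has degree $-1$, so $[\ad h,D]=-D$. Thus
$\rho^{(1)}=\ad a(\rho)$. The map $a:U\to\g_{-1}$ is a group homomorphism.

We claim that
\begin{equation}\label{comm}
\rho\rho'\rho^{-1}\rho'^{-1}=\exp([a(\rho),a(\rho')])\qquad(\rho,\rho'\in U).
\end{equation}
Both sides equal $1+\ad[a(\rho),a(\rho')]$ up to terms of degree at most $-3$.
So their quotient $k$ fixes $\g_{\le0}(x)$ elementwise, and maps $y$ to an
extremal element $w=y+c+\gamma x$ with $c\in\g_{-1}$. For $0\ne e\in\g_{-1}$
we have $[w,[w,e]]=2g(w,e)w=0$. The component of degree $-1$ of the left side
is $-\gamma e$, so $\gamma=0$. Then $w\perp y$, so $[c,y]=0$ and $c=0$. By
Lemma~\ref{grading}(a) we get $k=1$, proving \eqref{comm}.

By Lemma~\ref{far}, $V$ is transitive on $\{w\in E\mid g(x,w)=1\}$. So the
components $w_1$ of these elements form the additive group $[a(V),y]$. This
group is closed under scalars, because multiplication by $\lambda^i$ on $\g_i$
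is an automorphism for each $\lambda\in\F^*$. It spans $\g_1$, because $E$
spans $\g$ and $w_1=0$ for points $w\perp x$. Hence $a(V)=\g_{-1}$. Now
\eqref{comm} and Lemma~\ref{grading}(b) give $[V,V]=\Exp(x)$.
\end{proof}

\section{Root groups in rank one}\label{sec:one}

\begin{setting}
In this section any two distinct points are opposite, and
$\g\not\cong\SL(\F)$. We fix distinct points $x,y$ and use their grading. Note
that $\g_1\neq0$.
\end{setting}

\begin{lem}\label{both}
For $w\in E$ we have $w_1=0$ if and only if $w_{-1}=0$.
\end{lem}

\begin{proof}
By symmetry one implication suffices. Let $w_1=0$. We may assume
$w\notin\F x$, and then that $w=y+w_0+w_{-1}+\gamma x$. Write
$[w,x]=-h+\mu x$. Then
\[
2w=[w,[w,x]]=2y-w_{-1}-2\gamma x+\mu(-h+\mu x).
\]
So $3w_{-1}=0$ and $4\gamma=\mu^2$, and only characteristic $3$ remains.
Replacing $w$ by $\exp(tx)w$ leaves $w_{\pm1}$ unchanged and turns $\mu$ into
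$\mu-2t$. So we may take $\mu=0$. Then $g(w,y)=\gamma=0$, and $w\in\F y$.
\end{proof}

\begin{prop}\label{root3}
The group $\Exp(x)$ consists of the automorphisms of the $\SL$-geometry that
fix $x$ and stabilize every $\SL$-line through $x$.
\end{prop}

\begin{proof}
The elements of $\Exp(x)$ are such automorphisms, and $\Exp(x)$ is transitive
on $B(x,y)\setminus\{x\}$. So it suffices to show that such an automorphism
$\tau$ is trivial if it fixes $y$. For a point $p$ let
$\pi(p)=\F p_1\subseteq\g_1$. The map $\pi$ is constant on the orbits of
$\Exp(x)$, so $\pi\circ\tau=\pi$.

Let $w\in E$ with $w_1\neq0$, so that $w_{-1}\ne0$. The points of $B(y,w)$
other than $y$ are spanned by the elements $\exp(ty)w$. Their components of
degrees $-1$ and $1$ are $w_{-1}$ and $w_1+t[y,w_{-1}]$. By Lemma~\ref{both}
the latter never vanishes. So $w_1$ and $[y,w_{-1}]$ are linearly independent,
and $\pi(B(y,w)\setminus\{y\})$ consists of all $1$-spaces of their span
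except $\F[y,w_{-1}]$. In particular this set determines $\F[y,w_{-1}]$.

The point $\tau w$ is spanned by $w'=\exp(sx)w$ for some $s$, and
$w'_1=w_1\neq0$. As $\tau$ maps $B(y,w)$ onto $B(y,w')$ and preserves $\pi$,
we get $\F[y,w'_{-1}]=\F[y,w_{-1}]$. However,
\[
[y,w'_{-1}]=[y,\,w_{-1}+s[x,w_1]]=[y,w_{-1}]-sw_1 .
\]
By independence $s=0$, so $\tau$ fixes $w$.

We have shown that $\tau$ fixes every point outside $\F y+\g_{\le0}(x)$. Such
a point $y'$ exists, as $\g_1\ne0$. The same argument with $y'$ in place of
$y$ shows that $\tau$ fixes every point outside $\F y'+\g_{\le0}(x)$. These
two spaces meet in $\g_{\le0}(x)$, whose only point is $x$.
\end{proof}

\section{Uniqueness of the Lie algebra}\label{sec:unique}

We return to Setting~\ref{set}. Let $\g'$ be a second such algebra, over
$\F'$, with extremal elements $E'$, points $\E'$ and extremal form $g'$. Root
groups are regarded as permutation groups on the points.

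\begin{thm}\label{lift}
Let $\phi:\E\to\E'$ be an isomorphism of $\SL$-graphs with
$\phi\Exp(x)\phi^{-1}=\Exp(\phi x)$ for all $x\in\E$. Then $\phi$ is induced
by a unique semilinear isomorphism $\g\to\g'$.
\end{thm}

\begin{proof}
For $x\in E$ there is a unique nonzero $\Phi x\in\phi(\F x)$ with
\[
\phi\exp(x)\phi^{-1}=\exp(\Phi x).
\]
This defines a bijection $\Phi:E\to E'$. With $\Phi0=0$, it is additive on each
point. Since $k\exp(y)k^{-1}=\exp(ky)$ for every automorphism $k$, we have
\begin{equation}\label{equiv}
\Phi(\exp(x)y)=\exp(\Phi x)\Phi y\qquad(x,y\in E).
\end{equation}
A semilinear isomorphism $\Psi$ respects the forms $g_x$, by their uniqueness,
and so satisfies $\Psi\exp(x)\Psi^{-1}=\exp(\Psi x)$. If it induces $\phi$, it
therefore agrees with $\Phi$ on $E$. This proves uniqueness.

\emph{The field.} For opposite $x,y\in E$ we have
\[
\exp(x)y-\exp(-y)x=(g(x,y)-1)(x-y).
\]
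So, by \eqref{equiv}, $g(x,y)=1$ if and only if $g'(\Phi x,\Phi y)=1$. Define
$\sigma_x:\F\to\F'$ by $\Phi(tx)=\sigma_x(t)\Phi x$. It is an additive
bijection with $\sigma_x(1)=1$, and $\sigma_{\exp(z)x}=\sigma_x$ by
\eqref{equiv}. Choose $y$ with $g(x,y)=1$. Then $\sigma_y=\sigma_x$, since
$x=\omega_{x,y}\,y$. From $g(tx,t^{-1}y)=1$ we now get
$\sigma_x(t^{-1})=\sigma_x(t)^{-1}$ for $t\neq0$.

By Hua's theorem \cite[Theorem 1.15]{Art}, an additive bijection between
commutative fields that preserves $1$ and inverses is an isomorphism. So
$\sigma_x$ is a field isomorphism. It follows that $\sigma_{tx}=\sigma_x$. By
Lemma~\ref{conn}, $\sigma=\sigma_x$ does not depend on $x$.

\emph{The vector space.} By rescaling we obtain
\[
g'(\Phi x,\Phi y)=\sigma(g(x,y))\qquad(x,y\in E).
\]
Both forms are nondegenerate, and $E$ and $E'$ are spanning sets. So a finite
sum $\sum x_j$ of elements of $E$ vanishes if and only if $\sum\Phi x_j$ does.
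Hence $\Phi$ extends to a $\sigma$-semilinear bijection $\g\to\g'$.

\emph{The product.} Equation \eqref{equiv} now reads
\[
\Phi y+\Phi[x,y]+\sigma(g(x,y))\Phi x
=\Phi y+[\Phi x,\Phi y]+g'(\Phi x,\Phi y)\Phi x .
\]
Thus $\Phi[x,y]=[\Phi x,\Phi y]$ for $x,y\in E$, and hence for all
$x,y\in\g$.
\end{proof}

\section{Conclusions}\label{sec:concl}

\begin{prop}\label{all}
If the $\SL$-graph of $\g$ is not complete, then every bijection $\E\to\E'$
preserving all relations $\E_i$ is induced by a unique semilinear isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{haslines}, the two algebras both fall under
Section~\ref{sec:lines} or both under Section~\ref{sec:polar}. In the first
case Proposition~\ref{root1} and Lemma~\ref{pp} describe the root groups in
terms of the relations $\E_i$. In the second case Proposition~\ref{root2} does
so. Hence Theorem~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
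Write $x\sim z$ if $x$ and $z$ are equal or collinear in the extremal geometry.
The points $z\sim p$ are the points in the linear space
\[
T_p=\{a\in\g\mid[p,a]=0,\ P(p,a)=0\}.
\]
Let $C(x,z)=\{p\in\E\mid x\sim p\sim z\}$. Call $(x,z)$ \emph{centred} if some
$u\in C(x,z)$ satisfies $u\sim p$ for all $p\in C(x,z)$. We go through the
relations.
\begin{itemize}
\item Equal points and neighbours are centred: take $u=x$.
\item Special pairs are centred: take $u=[x,z]$. Indeed, if $p\in C(x,z)$,
then $\exp(x)$ fixes $p$, so $u=\exp(x)z-z\in T_p$.
\item Opposite pairs are not centred. If $u\in C(x,z)$, then
Lemma~\ref{nondeg}(a) gives $p$ opposite $u$ and commuting with $x$ and $z$.
Applying $\omega_{p,u}$ shows that $p\in C(x,z)$.
\item If $(x,z)$ is polar, take $v$ as in Corollary~\ref{polarnb}. Then $z$ is
on the line through $v$ and $v+z$, and both of these form a special pair with
$x$.
\end{itemize}
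So $x^\perp$ is the smallest subspace of the extremal geometry containing all
$z$ for which $(x,z)$ is centred. Therefore $\phi$ preserves $\perp$. By
Proposition~\ref{R}, with collinearity of distinct points as $R$, it preserves
all $\E_i$. Now apply Proposition~\ref{all}.
\end{proof}

With $\g_{\le-1}(p)$ in place of $T_p$, the same proof works for the geometry
of points and inner lines.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Two distinct points are opposite exactly when they are on an $\SL$-line, so
$\phi$ preserves $\perp$. The $\SL$-geometry is a single line only for $\SL$,
so $\g'\not\cong\SL(\F')$. If the graphs are complete, we conclude by
Proposition~\ref{root3} and Theorem~\ref{lift}.

Otherwise let $x\perp z$. For $w$ opposite $z$ we have
\[
g(x,\exp(tz)w)=g(x,w)+t\,g([x,z],w).
\]
If $[x,z]=0$, every $\SL$-line on $z$ thus lies in $x^\perp$ or meets it only
in $z$. If $(x,z)$ is special, Lemma~\ref{good} gives $w$ opposite both $z$
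and $[x,z]$. Then $B(z,w)$ meets $x^\perp$ in exactly two of its
$|\F|+1\ge3$ points. So $\phi$ preserves $R=\E_{-1}\cup\E_0$, and
Propositions~\ref{R} and~\ref{all} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c) and Corollary~\ref{maincor}]
Let $\phi$ be an isomorphism of non-complete $\SL$-graphs. Let $R$ consist of
the pairs of distinct perpendicular points $x,z$ with
$|\{x,z\}^{\perp\perp}|\ge3$. Call an algebra exceptional if it is $\PSL$ in
characteristic $3$. If neither algebra is exceptional, then
$\E_{-1}\subseteq R\subseteq\E_{-1}\cup\E_0$ in both, by Lemma~\ref{pp} and
Proposition~\ref{exception}. So Propositions~\ref{R} and~\ref{all} apply.

It remains to show that if one of the algebras, say $\g'$, is exceptional,
then so is the other, and $\F\cong\F'$. On the quadric of Example~\ref{psl},
the set $\{x,z\}^{\perp\perp}$ is a full projective line for distinct
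$x\perp z$, and is $\{x,z\}$ for opposite $x,z$. If $\g$ had no special pair,
then $\{x,z\}^{\perp\perp}$ would contain $B(x,z)$ for opposite $x,z$. So $\g$
has a special pair, and this pair lies in $R$. By Lemma~\ref{pp} and
Proposition~\ref{exception}, $\g$ is exceptional. Finally, $\phi$ induces
collineations between the planes of the two quadrics, so $\F\cong\F'$.
\end{proof}

\section{Examples}\label{sec:ex}

We end by showing that Theorem~\ref{main} is sharp.

\begin{exam}
The real Lie algebra $\SL(\mathbb{R})$ and the complex Lie algebra
$\SL(\mathbb{C})$ have point sets of the same cardinality. Both have an
extremal geometry without lines, a single $\SL$-line and a complete
$\SL$-graph. So all three structures agree, although the fields are not
isomorphic.
\end{exam}

\begin{exam}
Let $\g=\PSL(\F)$ in characteristic $3$. By Witt's theorem, some isometry of
the quadratic form in Example~\ref{psl} maps the pair $(E_{12},E_{13})$ to
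$(E_{12},E_{23})$. It induces an automorphism of the $\SL$-graph that sends a
commuting pair to a noncommuting pair. No semilinear automorphism does this.
\end{exam}

\begin{exam}
Let $\F=\mathbb{Q}(\sqrt2)\subset\mathbb{R}$, and let $\g_\pm$ be the
orthogonal Lie algebra of
\[
X_1X_2+X_3X_4+X_5X_6+X_7^2\pm\sqrt2\,X_8^2 .
\]
Both algebras are simple and generated by their Siegel elements, which are
extremal, and both forms have Witt index $3$. Galois conjugation gives a
semilinear isomorphism $\g_+\to\g_-$, so the geometries are isomorphic. There
is no $\F$-linear isomorphism, since over $\mathbb{R}$ the algebras become
$\mathfrak{so}(5,3)$ and $\mathfrak{so}(4,4)$. So ``isomorphism'' has to be
understood semilinearly in \cite[Theorem 1.1]{CF18} as well.
\end{exam}

\end{document}
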